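\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A linear bound for the reduction number]{Conductors of Rees rings and a linear bound for the reduction number in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A30, 13D40, 13H10, 13A35}
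\keywords{Cohen-Macaulay local rings, reduction number, Hilbert coefficients, integrally closed ideals, mixed characteristic}

\begin{document}

\begin{abstract}
Let $I$ be an $\m$-primary ideal of a Cohen-Macaulay local ring $(R,\m)$, let $J$ be a minimal reduction of $I$, and put $\rho=e_1(I)-e_0(I)+\ell(R/I)$. Rossi's conjecture predicts that $r_J(I)\leq \rho+1$. It is open in small positive characteristic and in mixed characteristic. For integrally closed ideals we prove it up to a factor of two: $r_J(I)\leq\max\{2,2\rho-1\}$. Nothing is assumed about the dimension, the characteristic or the depth of the associated graded ring. In the same generality, every $\m$-primary ideal satisfies $r_J(I)\leq\max\{1,e_1(I)+\rho-1\}$.
\end{abstract}
\maketitle

\section{Introduction}
In dimension at most two, Rossi \cite{r} bounded the reduction number of an $\m$-primary ideal by a linear expression in its colength and its first two Hilbert coefficients. The same inequality is conjectured in all dimensions. Kumashiro \cite{k} recently proved it for rings containing a field of characteristic zero or of large characteristic. We show that, for integrally closed ideals, a linear bound in the same invariant holds in \emph{every} Cohen-Macaulay local ring.

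In what follows, $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d\geq1$ whose residue field $k$ is infinite, $I$ is an $\m$-primary ideal with associated graded ring $G(I)$, and $J=(x_1,\ldots,x_d)$ is a minimal reduction of $I$. The \emph{reduction number} $r_J(I)$ is the least $n\geq0$ with $I^{n+1}=JI^n$. The \emph{Hilbert coefficients} are determined by
\[
\ell(R/I^n)=e_0(I)\binom{n+d-1}{d}-e_1(I)\binom{n+d-2}{d-1}+\cdots+(-1)^de_d(I)\qquad(n\gg0).
\]
We put $\rho=e_1(I)-e_0(I)+\ell(R/I)$. Rossi's bound is the inequality
\begin{equation}\label{rossi}
r_J(I)\leq\rho+1.
\end{equation}

Without a hypothesis on the characteristic, \eqref{rossi} is known when $\depth G(I)\geq d-2$ \cite[Theorem 4.3]{rv}, when $\rho\leq1$ \cite{gno}, and when $I$ is integrally closed with $\rho=2$ \cite{or}; see \cite{k} for a longer list. For $d\geq3$ and $\depth G(I)\geq d-3$, Mandal and Saloni \cite{ms} obtained \eqref{rossi} with a correction term involving $e_2(I)$ and $e_3(I)$. Under the same depth condition, Saloni and Yadav \cite[Theorem 1.3]{sy} sharpened this for integrally closed ideals to
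\begin{equation}\label{sy-bound}
r_J(I)\leq\rho+1+e_2(I)\big(e_2(I)-\rho\big)-e_3(I).
\end{equation}
Kumashiro \cite[Theorem 3.4]{k} established \eqref{rossi} when $R$ contains a field of characteristic zero or of characteristic $p>\rho$. His proof lifts multiplication by an element of $I$ to an endomorphism of the Sally module, which uses a coefficient field. It then applies the Cayley-Hamilton theorem and divides by $\rho!$. In the remaining characteristics we know of no earlier bound that is linear in $\rho$, even for $d=3$ and $I=\m$. Our main result supplies one.

\begin{theorem}\label{main}
Let $(R,\m)$ be a Cohen-Macaulay local ring, $I$ an integrally closed $\m$-primary ideal and $J$ any minimal reduction of $I$. Then
\[
r_J(I)\leq\max\{2,\,2\rho-1\}.
\]
\end{theorem}

For $\rho=2$ this is \eqref{rossi}. For larger $\rho$ we do not reach \eqref{rossi}, so the conjecture itself remains open. Theorem \ref{main} is optimal up to a factor of two by Example \ref{ex-lower}. Unless $e_2(I)=\rho$, it is strictly stronger than \eqref{sy-bound}, and it needs no depth condition; see Corollary \ref{cor-sy}.

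The theorem is the case $K=I$ of the following statement about arbitrary $\m$-primary ideals.

\begin{theorem}\label{general}
Let $K$ be an ideal with $J\subseteq K\subseteq I$ and $IK\cap J=JI$. Then
\[
r_J(I)\leq\max\{2,\,2\rho+\ell(I/K)-1\}.
\]
Moreover, every $\m$-primary ideal $I$ satisfies
\begin{equation}\label{all-ideals}
r_J(I)\leq\max\{1,\,2e_1(I)-e_0(I)+\ell(R/I)-1\}.
\end{equation}
\end{theorem}

Thus all reduction numbers of all $\m$-primary ideals are bounded linearly in $e_1(I)$, independently of the dimension and the characteristic. The bound improves when more Valabrega-Valla conditions hold. For $a\geq0$ set
\[
\rho_a=e_1(I)-\sum_{n=1}^{a}\ell(I^n/JI^{n-1}),
\]
so that $\rho_0=e_1(I)$ and $\rho_1=\rho$.

\begin{theorem}\label{higher}
Let $a,b\geq0$ and suppose $I^n\cap J=JI^{n-1}$ for $1\leq n\leq a+b$. Then
\[
r_J(I)\leq\max\{a+b,\,\rho_a+\rho_b-1\}.
\]
\end{theorem}

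The Sally module \cite{v1} has multiplicity $\rho$, but it is not a module over the Rees ring of $I$. We replace it by a commutative ring, namely the quotient of the Rees ring by a conductor ideal. The multiplicity of this ring can exceed $2\rho$ only by an amount that does not affect our argument: a duality bounds a weighted Loewy length of its generic fibre by $2\rho$. We then bound the reduction number by this Loewy length. In residue characteristic $p$, the second step rests on a flatness theorem of Hochster and Huneke \cite{hh}, combined with Witt vectors.

Section \ref{notation} fixes the notation. Section \ref{conductors} carries out the two steps just described. Theorems \ref{main}, \ref{general} and \ref{higher} are deduced in Section \ref{bounds}. Section \ref{applications} contains consequences and examples.

\section{Notation}\label{notation}
{\bf I.} We write $\cT=R[Jt]\subseteq\cR=R[It]$ for the Rees rings of $J$ and $I$. An \emph{intermediate module} is a graded $\cT$-submodule of $\cR$ containing $\cT$. The basic examples are
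\[
\cF_a=\sum_{n=0}^{a}I^nt^n\,\cT\qquad(a\geq0).
\]
They satisfy $\cF_a\cF_b=\cF_{a+b}$. Up to a shift, $\cR/\cF_1$ is the Sally module, and the quotients $\cR/\cF_a$ are the modules studied by Vaz Pinto \cite{vp}.

{\bf II.} Reduction numbers, Hilbert coefficients, lengths and equalities such as $IK\cap J=JI$ are unaffected by completion. In Sections \ref{conductors} and \ref{bounds} we therefore take $R$ to be complete, except in the deduction of Theorem \ref{main} from Theorem \ref{general}.

If $\operatorname{char}k=0$, let $\Lambda=k$. If $\operatorname{char}k=p>0$, let $\Lambda$ be a complete discrete valuation ring with maximal ideal $p\Lambda$ and residue field $k$. In both cases there is a local homomorphism $\Lambda\to R$ inducing the identity on $k$ \cite[\S\S28, 29]{mat}. It need not be injective. Put
\[
P=\Lambda[X_1,\ldots,X_d],\qquad \q=\m_\Lambda P,\qquad L=k(X_1,\ldots,X_d).
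\]
Then $P/\q=k[\underline X]$, and $P_\q$ has residue field $L$. We view $\cT$ as a graded $P$-algebra through $X_i\mapsto x_it$.

{\bf III.} We call a $P$-module \emph{torsion-free} if every element of $P\setminus\q$ is a nonzerodivisor on it. For a finitely generated graded $P$-module $M$ killed by a power of $\q$, let $\sigma(M)=\ell_{P_\q}(M_\q)$. A graded prime filtration shows that
\[
\sigma(M)=\lim_{n\to\infty}\frac{(d-1)!\,\ell(M_n)}{n^{d-1}}.
\]
If $N$ is an $R$-module of finite length, then $N[\underline X]$ is filtered by $\ell(N)$ copies of $k[\underline X]$. Hence it is torsion-free and $\sigma(N[\underline X])=\ell(N)$.

{\bf IV.} The module $\cR/\cT$ is finite over $\cT$ and is killed by a power of $\m$, so it is finite over $P$. Since $\ell(R/J^n)=e_0(I)\binom{n+d-1}{d}$, the limit in III gives
\begin{equation}\label{e1}
\sigma(\cR/\cT)=e_1(I).
\end{equation}

{\bf V.} Let $B$ be a commutative $P_\q$-algebra of finite length as a $P_\q$-module. Write it as a product of local rings $(B_j,\mathfrak n_j,\kappa_j)$. Let $n_j$ be the least integer with $\mathfrak n_j^{n_j}=0$, and let $f_j=[\kappa_j:L]$. We define
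\[
\nu(B)=\sum_j n_jf_j,
\]
with $\nu(0)=0$.

\section{Conductors and the reduction number}\label{conductors}
All our bounds come from the following result.

\begin{theorem}\label{key}
Let $\cU,\cV,\cW$ be intermediate modules with $\cU\cV\subseteq\cW$. Suppose that $\cR/\cW$ is torsion-free and that $\cW$ is generated over $\cT$ in degrees at most $s$. Then
\[
r_J(I)\leq\max\{s,\ \sigma(\cR/\cU)+\sigma(\cR/\cV)-1\}.
\]
\end{theorem}

The proof uses two lemmas. The first is modelled on the classical fact that the conductor of a curve singularity has colength at most $2\delta$ in the normalization \cite[Chapter IV]{se1}. In the lemma, all lengths are taken over $P_\q$.

\begin{lemma}\label{duality}
Let $B$ be as in {\rm V}, and let $U,V,W$ be $P_\q$-submodules of $B$ with $UV\subseteq W$. If $W$ contains no nonzero ideal of $B$, then
\[
\nu(B)\leq\ell(B/U)+\ell(B/V).
\]
\end{lemma}
\begin{proof}
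Let $E$ be the injective hull of $L$ over $P_\q$, and write $M^\vee=\Hom_{P_\q}(M,E)$. We identify $(B/W)^\vee$ with the module of maps $B\to E$ that vanish on $W$.

For each $j$, the ideal $\mathfrak s_j=\mathfrak n_j^{n_j-1}$ of $B_j$ is a nonzero ideal of $B$. So $\mathfrak s_j\not\subseteq W$, and
\[
H_j=\{\varphi\in(B/W)^\vee\mid\varphi(\mathfrak s_j)=0\}
\]
is a proper submodule of $(B/W)^\vee$. By Nakayama's lemma, its image in $(B/W)^\vee\otimes L$ is a proper subspace. As $L$ is infinite, these finitely many subspaces do not cover the whole space. Hence there is a map $\varphi:B\to E$ with
\[
\varphi(W)=0\quad\text{and}\quad\varphi(\mathfrak s_j)\neq0\ \text{ for all }j.
\]

Consider the ideal $\mathfrak a=\{z\in B\mid\varphi(zB)=0\}$ and put $\overline B=B/\mathfrak a$. Since $\mathfrak s_j\not\subseteq\mathfrak a$, the images of the ideals $\mathfrak n_j^i$ in $\overline B$, for $0\leq i\leq n_j$, form a strictly decreasing chain. Its factors are $\kappa_j$-vector spaces. Summing over $j$, we get
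\[
\nu(B)\leq\ell(\overline B).
\]

For $u\in U$, the map $z\mapsto\varphi(uz)$ vanishes on $V$, because $UV\subseteq W$. This defines a homomorphism $U\to(B/V)^\vee$ with kernel $U\cap\mathfrak a$. The image $\overline U$ of $U$ in $\overline B$ thus has length at most $\ell(B/V)$. Therefore
\[
\ell(\overline B)=\ell(\overline B/\overline U)+\ell(\overline U)\leq\ell(B/U)+\ell(B/V).\qedhere
\]
\end{proof}

Over a field of characteristic zero, the second lemma is close to Vasconcelos' bound for the reduction number of a graded algebra in terms of its arithmetic degree \cite{v2}. We need a version valid in all characteristics. For this we use the following theorem of Hochster and Huneke \cite[Theorem 1.1 and 6.7]{hh}: \emph{if $A$ is an excellent regular local ring of prime characteristic, then its integral closure in an algebraic closure of its fraction field is flat over $A$.} Integral closure commutes with localization, so the same holds for a polynomial ring over a field of prime characteristic.

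\begin{lemma}\label{products}
Let $C$ be a commutative graded $P$-algebra which, as a $P$-module, is finitely generated, torsion-free and killed by a power of $\q$. Let $\nu=\nu(C_\q)$. Then
\[
y_1\cdots y_\nu\in\q C+(\underline X)C\qquad\text{for all }y_1,\ldots,y_\nu\in C_1.
\]
\end{lemma}
\begin{proof}
Put $B=C_\q$, so that $C\subseteq B$, and keep the notation of V. Let $\overline L$ be an algebraic closure of $L$, let $D$ be the integral closure of $k[\underline X]$ in $\overline L$, and put $\mathfrak r=\sqrt{(\underline X)D}$. Note that $L\otimes_{k[\underline X]}D=\overline L$ and that $\mathfrak r\neq D$.

\emph{Step 1: a $P$-algebra $\Omega$ with $\Omega/\q\Omega=D$.} If $\operatorname{char}k=0$, take $\Omega=D$. If $\operatorname{char}k=p$, then $D$ is a perfect ring and we take for $\Omega$ its ring of Witt vectors. Then $p$ is a nonzerodivisor on $\Omega$ and $\Omega/p\Omega=D$ \cite[Chapter II]{se2}. The ring $D$ contains an algebraic closure $\overline k$ of $k$. By \cite[Theorem 29.2]{mat}, the inclusion $k\subseteq\overline k$ lifts to a homomorphism from $\Lambda$ to the Witt ring of $\overline k$, and hence to $\Omega$. Sending each $X_i$ to any lift of $X_i\in D$ makes $\Omega$ a $P$-algebra with the required property.

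\emph{Step 2: a relation in $B\otimes_P\Omega$.} We claim that there are $\omega_1,\ldots,\omega_\nu\in\Omega$, whose images in $D$ lie in $\mathfrak r$, such that
\begin{equation}\label{relation}
\prod_{i=1}^{\nu}(y_i\otimes1-1\otimes\omega_i)=0\quad\text{in }B\otimes_P\Omega.
\end{equation}

First let $\chi:B\to\overline L$ be any $P$-algebra homomorphism. Since $C$ is finite over $P$, we have $\chi(C)\subseteq D$, and $C/(\underline X)C$ vanishes in large degrees. So every $y\in C_1$ has a power in $(\underline X)C$, which gives $\chi(y)\in\mathfrak r$.

Let $\mathfrak N_j$ be the maximal ideal of $B$ with residue field $\kappa_j$. Then
\[
(B\otimes_P\Omega)/\mathfrak N_j(B\otimes_P\Omega)=\kappa_j\otimes_L\overline L
\]
is an $\overline L$-algebra of dimension $f_j$. It has a composition series of ideals with $f_j$ one-dimensional factors, and $B$ acts on the $i$-th factor through a $P$-algebra homomorphism $\chi_i:B\to\overline L$. Given $z_1,\ldots,z_{f_j}\in C_1$, choose a lift $\zeta_i\in\Omega$ of $\chi_i(z_i)\in\mathfrak r$. The element $z_i\otimes1-1\otimes\zeta_i$ kills the $i$-th factor. Hence
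\[
\prod_{i=1}^{f_j}(z_i\otimes1-1\otimes\zeta_i)\in\mathfrak N_j(B\otimes_P\Omega).
\]
Now divide $y_1,\ldots,y_\nu$ into groups, with $n_j$ groups of size $f_j$ for each $j$, and apply this to every group. As $\prod_j\mathfrak N_j^{n_j}=0$, we obtain \eqref{relation}.

\emph{Step 3: the case $\operatorname{char}k=0$.} Here $B\otimes_P\Omega=B\otimes_L\overline L$. Let $\tau:\overline L\to L$ be the normalized trace, that is, the $L$-linear map sending an element to the average of its conjugates. The ideal $\mathfrak r$ is stable under conjugation, so
\[
\tau(\mathfrak r)\subseteq\mathfrak r\cap L=(\underline X)k[\underline X].
\]
Expand \eqref{relation} and apply $1\otimes\tau$. Since $\tau(1)=1$, this expresses $y_1\cdots y_\nu$ as a linear combination of shorter products of the $y_i$ with coefficients in $(\underline X)$. The equality holds in $B$, and hence in $C$.

\emph{Step 4: the case $\operatorname{char}k=p$.} Choose $N\geq1$ with $p^NC=0$. By the theorem of Hochster and Huneke, $\Omega/p\Omega=D$ is flat over $P/pP$. Moreover, $p$ is a nonzerodivisor on both $P$ and $\Omega$. The flatness criterion for a nilpotent ideal \cite[Theorem 22.3]{mat} then shows that $\Omega/p^N\Omega$ is flat over $P/p^NP$. Consequently $C\otimes_P\Omega\to B\otimes_P\Omega$ is injective, and \eqref{relation} already holds in $C\otimes_P\Omega$.

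Let $k'$ be the residue field of a maximal ideal of $D$ containing $\mathfrak r$. The homomorphism $\Omega\to k'$ kills all the $\omega_i$. Hence $y_1\cdots y_\nu\otimes1$ vanishes in
\[
C\otimes_Pk'=\big(C/(\q C+(\underline X)C)\big)\otimes_kk'.
\]
Since $k'$ is a field extension of $k$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Consider the conductor
\[
\mathfrak c=\{z\in\cR\mid z\cR\subseteq\cW\}.
\]
It is a graded ideal of $\cR$ contained in $\cW$. Put $C=\cR/\mathfrak c$ and $B=C_\q$. If $g_1,\ldots,g_m$ generate $\cR$ as a $\cT$-module, then $z\mapsto(zg_1,\ldots,zg_m)$ induces a $P$-linear embedding
\begin{equation}\label{embedding}
C\hookrightarrow(\cR/\cW)^m.
\end{equation}
Thus $C$ satisfies the hypotheses of Lemma \ref{products}.

Let $U,V,W$ be the $P_\q$-submodules of $B$ generated by the images of $\cU,\cV,\cW$. Then $UV\subseteq W$ and $B/W=(\cR/\cW)_\q$. The embedding \eqref{embedding} stays injective after localizing at $\q$, so $zB\subseteq W$ forces $z=0$. In other words, $W$ contains no nonzero ideal of $B$. By Lemma \ref{duality},
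\[
\nu(B)\leq\ell(B/U)+\ell(B/V)\leq\sigma(\cR/\cU)+\sigma(\cR/\cV).
\]

Let $n=\max\{s+1,\nu(B)\}$. The $R$-module $I^nt^n$ is generated by products of $n$ elements of $It$. Lemma \ref{products} therefore gives
\[
I^nt^n\subseteq\m I^nt^n+JI^{n-1}t^n+\mathfrak c_n.
\]
As $n>s$, we have $\mathfrak c_n\subseteq\cW_n=Jt\,\cW_{n-1}\subseteq JI^{n-1}t^n$. By Nakayama's lemma $I^n=JI^{n-1}$, that is, $r_J(I)\leq n-1$.
\end{proof}

\section{Bounds for $r_J(I)$}\label{bounds}
To apply Theorem \ref{key}, we need intermediate modules that are generated in low degrees and have torsion-free quotients.

\begin{definition}
An intermediate module $\cW=\bigoplus_{n\geq0}K_nt^n$ is \emph{transversal} if $K_n\cap J=JK_{n-1}$ for all $n\geq1$.
\end{definition}

For $\cW=\cF_1$ and $\cW=\cF_2$, the next lemma is familiar from the theory of Sally modules \cite{v1,vp,or}. We prove the form that we use.

\begin{lemma}\label{transversal}
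If $\cW=\bigoplus_{n\geq0}K_nt^n$ is transversal, then $\cR/\cW$ is torsion-free and
\[
\sigma(\cR/\cW)=e_1(I)-\sum_{n\geq1}\ell(K_n/JK_{n-1}).
\]
\end{lemma}
\begin{proof}
We first show, by induction on $m$, that
\begin{equation}\label{intersection}
J^m\cap K_n=J^mK_{n-m}\qquad(0\leq m\leq n).
\end{equation}
The case $m=0$ and the inclusion $\supseteq$ are clear. Let $m<n$ and $z\in J^{m+1}\cap K_n$. By induction, $z=F(x_1,\ldots,x_d)$ for a form $F$ of degree $m$ with coefficients in $K_{n-m}$. As $x_1,\ldots,x_d$ is a regular sequence and $z\in J^{m+1}$, these coefficients also lie in $J$. So they lie in $K_{n-m}\cap J=JK_{n-m-1}$, and $z\in J^{m+1}K_{n-m-1}$.

Put $E_h=\cT+t\cT+\cdots+t^h\cT\subseteq R[t]$. Then $E_0=\cT$ and $\bigcup_hE_h=R[t]$. For $h\geq1$ we have, up to a shift,
\[
E_h/E_{h-1}=\bigoplus_{n\geq h}\big(J^{n-h}/J^{n-h+1}\big)t^n\cong(R/J)[\underline X].
\]
By \eqref{intersection}, $(\cW\cap E_h)_n=J^{n-h}K_ht^n$ for $n\geq h$. So the image of $\cW\cap E_h$ in $E_h/E_{h-1}$ is $\big((K_h+J)/J\big)[\underline X]$.

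It follows that $R[t]/\cW$ has an exhaustive increasing filtration with factors $\big(R/(K_h+J)\big)[\underline X]$ for $h\geq1$. These factors are torsion-free. Hence so are $R[t]/\cW$ and its submodule $\cR/\cW$.

Likewise, since $\cR\subseteq E_h$ for $h\gg0$, the module $\cW/\cT$ has a finite filtration with factors $\big((K_h+J)/J\big)[\underline X]$. By transversality, $(K_h+J)/J\cong K_h/JK_{h-1}$. The formula now follows from \eqref{e1} and the additivity of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
For $c\leq a+b$ the module $\cF_c$ is transversal. Indeed, the required equalities hold by hypothesis in degrees $n\leq c$, and they hold trivially in degrees $n>c$. By Lemma \ref{transversal}, $\cR/\cF_c$ is torsion-free and $\sigma(\cR/\cF_c)=\rho_c$. Now apply Theorem \ref{key} with $\cU=\cF_a$, $\cV=\cF_b$, $\cW=\cF_{a+b}$ and $s=a+b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
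Take
\[
\cU=\cF_1,\qquad\cV=\cT+Kt\,\cT,\qquad\cW=\cU\cV=\cT+It\,\cT+IKt^2\,\cT.
\]
The modules $\cU$ and $\cV$ are transversal, since $I$ and $K$ contain $J$. The homogeneous components of $\cW$ are given by the ideals
\[
R,\quad I,\quad IK,\quad JIK,\quad J^2IK,\quad\ldots
\]
So $\cW$ is transversal because $IK\cap J=JI$. By Lemma \ref{transversal}, $\cR/\cW$ is torsion-free. Using $\ell(R/J)=e_0(I)$, the same lemma gives
\[
\sigma(\cR/\cU)=e_1(I)-\ell(I/J)=\rho,\qquad\sigma(\cR/\cV)=e_1(I)-\ell(K/J)=\rho+\ell(I/K).
\]
The first assertion is now Theorem \ref{key} with $s=2$. Inequality \eqref{all-ideals} is the case $a=0$, $b=1$ of Theorem \ref{higher}, whose hypothesis $I\cap J=J$ always holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By a theorem of Itoh \cite[Theorem 1]{it1}, proved by Huneke \cite{hu} for rings containing a field, an ideal $J$ generated by a regular sequence satisfies $J\cap\overline{J^2}=J\overline J$. Here bars denote integral closure. In our situation $\overline J=I$ and $I^2\subseteq\overline{J^2}$, so $I^2\cap J=JI$. Theorem \ref{general} therefore applies with $K=I$.
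\end{proof}

\begin{remark}
Integral closedness enters only through the equality $I^2\cap J=JI$. For an arbitrary $\m$-primary ideal, $K=I\cap(JI:I)$ is always an admissible choice in Theorem \ref{general}.
\end{remark}

\section{Applications}\label{applications}
{\bf I.} We first compare Theorem \ref{main} with \eqref{sy-bound}. For $I$ integrally closed and $d\geq2$, Itoh \cite{it2} proved that $e_2(I)\geq\rho$. So the quadratic dependence on $e_2(I)$ in \eqref{sy-bound} can be replaced by a linear one, and $e_3(I)$ is not needed.

\begin{corollary}\label{cor-sy}
Let $I$ be an integrally closed $\m$-primary ideal.
\begin{enumerate}
\item If $d\geq2$, then $r_J(I)\leq\max\{2,\,2e_2(I)-1\}$.
\item If $d\geq3$ and $e_2(I)\neq\rho$, then \eqref{sy-bound} holds with strict inequality, whatever the depth of $G(I)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorem \ref{main} and Itoh's inequality.

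For (2), put $c=e_2(I)-\rho\geq1$, and let $\beta$ denote the right side of \eqref{sy-bound}. If $\rho$ were zero, then Lemma \ref{transversal} would give $I^2=JI$, and hence $e_2(I)=0$. So $\rho\geq1$.

If $c=1$, then $e_3(I)\leq1$ by \cite[Corollary 4.8]{sy}, and thus $\beta\geq2\rho+1$. If $c\geq2$, then $e_3(I)\leq\rho c/2$ by \cite[Theorem 1.2]{sy}, and thus
\[
\beta\geq\rho+1+c\,(c+\rho/2)\geq2\rho+5.
\]
Neither of these two estimates for $e_3(I)$ requires a depth hypothesis. In both cases $\beta>\max\{2,2\rho-1\}\geq r_J(I)$.
\end{proof}

{\bf II.} Theorem \ref{higher} gives Rossi's bound itself, in all characteristics, when the first few lengths $\ell(I^n/JI^{n-1})$ account for enough of $\rho$.

\begin{corollary}
Suppose $I^n\cap J=JI^{n-1}$ for $1\leq n\leq a+b$, and $\rho_a+\rho_b\leq\rho+2$. Then $r_J(I)\leq\rho+1$. In particular, this holds in each of the following cases:
\begin{enumerate}
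\item $I^n\cap J=JI^{n-1}$ for $n\leq3$ and $\ell(I^2/JI)\geq\rho-2$;
\item $I^n\cap J=JI^{n-1}$ for $n\leq4$ and $2\,\ell(I^2/JI)\geq\rho-2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $r=r_J(I)$. We may assume $r\geq1$. If $r>a+b$, the claim is immediate from Theorem \ref{higher}. Otherwise $\cF_r=\cR$ is transversal, and Lemma \ref{transversal} gives
\[
\rho=\sum_{n=2}^{r}\ell(I^n/JI^{n-1})\geq r-1.
\]
Cases (1) and (2) correspond to $(a,b)=(1,2)$ and $(a,b)=(2,2)$.
\end{proof}

{\bf III.} We close with two examples on the coefficient of $\rho$ in Theorem \ref{main}. The first is the mixed characteristic form of a well-known family of numerical semigroup rings. It shows that the coefficient cannot be smaller than one.

\begin{example}\label{ex-lower}
Let $\Lambda$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. Let $e\geq3$ and $\pi^e=p$, and put
\[
R=\Lambda+\Lambda p\pi+p^2\Lambda[\pi],\qquad I=\m,\qquad J=pR.
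\]
For $n\geq1$ we have
\[
p^{-n}\m^n=\Lambda+\Lambda\pi+\cdots+\Lambda\pi^n+p\Lambda[\pi].
\]
Hence $\ell(\m^n/J\m^{n-1})=1$ for $2\leq n\leq e-1$, and $\m^e=J\m^{e-1}$. In dimension one, $e_1(\m)=\sum_{n\geq1}\ell(\m^n/J\m^{n-1})$. So $\rho=e-2$ and $r_J(\m)=\rho+1$. For $e=3$ and $e=4$, equality holds in Theorem \ref{main}. Adjoining power series variables gives examples with the same invariants in every dimension.
\end{example}

The second example shows that a better estimate of $\nu(B)$ cannot lower the coefficient two. A proof of \eqref{rossi} along these lines would need a further idea.

\begin{example}
Let $G$ be the homogeneous coordinate ring of a general hyperplane section of a non-hyperelliptic complex canonical curve of genus $g\geq3$. It is a reduced one-dimensional Gorenstein ring with $h$-vector $(1,g-2,g-2,1)$. Let $R$ be its completion, $I=\m$, and $J=(x)$ for a general linear form $x$. Then $e_0(\m)=2g-2$ and $e_1(\m)=3g-3$, so $\rho=g$.

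Since $\m^4=x\m^3$, we have $\m\cR\subseteq\cF_2$, and $\cR/\m\cR=G$. The projection
\[
G\longrightarrow\cR/\cF_2\cong k[x](-3)
\]
generates the canonical module $\Hom_{k[x]}(G,k[x])$, so its kernel contains no nonzero ideal. Thus, for $\cW=\cF_2$, the ring $C$ in the proof of Theorem \ref{key} is $G$ itself, and
\[
\nu(C_\q)=2g-2=2\rho-2,
\]
although $r_J(\m)=3$.
\end{example}

\end{document}
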